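\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}
\usepackage{tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Int}{\mathsf{Int}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\To}{T^{\circ}}

\title{$F$-matrices from triangulated surfaces via corner weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gyoda and Yurikusa proved that a tagged triangulation of a marked surface is determined by the intersection numbers of its arcs with a fixed tagged triangulation, and hence that the clusters of the associated cluster algebra are determined by their $F$-matrices. We give a short proof in the same generality. The endpoints and tags of an arc are read off from the sign of one minimum at each marked point, after which ordinary normal coordinates recover the arc.
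\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra \cite{FZ02} has distinguished generators, the cluster variables, which are grouped into clusters. Several integer vectors are attached to each cluster variable, and one would like to know how much they remember. Among them is the $f$-vector, which lists the degrees of the $F$-polynomial. The $f$-vectors of the variables in a cluster form its $F$-matrix \cite{FuGy}.

For the cluster algebras of marked surfaces \cite{FoST,FoT} the question becomes topological. Cluster variables are tagged arcs, clusters are tagged triangulations, and by \cite{Y1} the entries of $f$-vectors are the intersection numbers of Qiu and Zhou \cite{QZ}. In this setting Gyoda and Yurikusa \cite{GY} proved that a cluster is determined by its $F$-matrix. Their proof tabulates all the ways in which a suitably modified arc can meet each of three puzzle pieces, and then inverts the tables case by case.

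Our purpose is to prove their theorem without this classification. Give each corner of a triangle a weight: the sum of the intersection numbers on its two sides, minus the one on the opposite side. The main observation concerns an arc outside the fixed triangulation. At a puncture, the smallest weight is negative, positive or zero according as the arc has a plain end, a notched end or no end there (Theorem \ref{key}). Once the tags are known, their contribution can be subtracted, and the usual coordinates of an untagged arc remain.

The results are stated below. Section \ref{weights} defines corner weights and deduces the results from Theorem \ref{key}, and Section \ref{fvec} translates them into cluster algebras. Theorem \ref{key} is proved in Sections \ref{segments} and \ref{pfkey}, from two elementary lemmas on untagged arcs. Section \ref{example} contains an example.

\subsection{Our results}

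Let $(S,M)$ be a marked surface; our conventions are those of \cite{GY} and are recalled in Subsection \ref{tagged}. We write $\overline{\delta}$ for the underlying arc of a tagged arc $\delta$. Two tagged arcs are \emph{conjugate} if they have the same underlying arc and their tags differ at exactly one end. Following \cite[Definition 3.3]{QZ}, put
\[
 \Int(\delta,\epsilon)=A+B+C,
\]
where
\begin{itemize}
 \item $A$ is the minimal number of crossings of $\delta$ and $\epsilon$ in $S\setminus M$;
 \item $B$ counts the pairs, formed by an end of $\delta$ and an end of $\epsilon$, that lie at the same puncture and have different tags;
 \item $C=-1$ if $\delta$ and $\epsilon$ are conjugate, and $C=0$ otherwise.
\end{itemize}
We call $\delta$ and $\epsilon$ \emph{compatible} when $\Int(\delta,\epsilon)=0$. The maximal pairwise compatible sets are the \emph{tagged triangulations}.

Fix a tagged triangulation $T$. The \emph{intersection vector} of $\delta$ is $\Int(T,\delta)=(\Int(t,\delta))_{t\in T}$. By maximality, it vanishes exactly when $\delta\in T$. For a tagged triangulation $T'$, let $\Int(T,T')$ be the matrix whose columns are the intersection vectors of the arcs of $T'$. The theorem to be proved is the following.

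\begin{theorem}[{\cite[Theorem 1.1]{GY}}]\label{main}
Let $T$, $T'$ and $T''$ be tagged triangulations of $(S,M)$. If $\Int(T,T')$ and $\Int(T,T'')$ agree after a permutation of columns, then $T'=T''$.
\end{theorem}

The same argument tells us when single arcs are determined.

\begin{theorem}[{\cite[Theorem 1.3]{GY}}]\label{detect}
The map $\delta\mapsto\Int(T,\delta)$ is injective on the tagged arcs outside $T$ if and only if $T$ does not contain two tagged arcs which have different underlying arcs and join the same two (possibly equal) punctures.
\end{theorem}

Let $\cA(T)$ be the cluster algebra with principal coefficients attached to $T$ (see Section \ref{fvec}).

\begin{corollary}[{\cite[Corollary 1.5]{GY}}]\label{Funique}
Two clusters of $\cA(T)$ whose $F$-matrices agree after a permutation of columns consist of the same cluster variables.
\end{corollary}

\begin{remark}
The closest work besides \cite{GY} is that of Yurikusa \cite{Y2}, who treats multisets of compatible arcs and shows that even the sum of the columns of $\Int(T,T')$ determines $T'$ \cite[Theorem 1.3]{Y2}. That proof also passes through modified curves and their segments in puzzle pieces. We do not reprove this stronger statement. Fu and Geng \cite{FuGe} obtain related results for denominator vectors and special triangulations $T$.

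Several ingredients below are known, although we prove what we use. Lemma \ref{normal} is the classical theory of normal coordinates; see \cite{Mo}, and \cite[Section 3]{FuGe} for the same computation in a triangle. That a notched end contributes like a small circle around its puncture is the idea behind the modifications in \cite{GY}. The additivity over a conjugate pair, used for self-folded triangles, is \cite[Proposition 2.3]{Y2}. Up to normalization, our minimum $m_p$ is the tropicalized Goncharov--Shen potential \cite{GS} (see \cite[Section 2.1]{IK}), which measures the weight of the peripheral curve of a Fock--Goncharov lamination \cite{FG}. Its sensitivity to tags parallels the conjugate horocycles of \cite{FoT}. Our contribution is to use the sign of $m_p$ to recover the tags before the arc, which is what removes the tables.
\end{remark}

\section{Corner weights of tagged arcs}\label{weights}

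\subsection{Tagged arcs}\label{tagged}

A \emph{marked surface} consists of a compact connected oriented surface $S$ and a finite non-empty set $M\subset S$ that meets every boundary component. The points of $M\setminus\partial S$ are the \emph{punctures}. As usual, we exclude spheres with at most three punctures, monogons with at most one puncture, and unpunctured digons and triangles.

An \emph{ordinary arc} is a curve with endpoints in $M$, taken up to isotopy, whose interior is embedded and avoids $M\cup\partial S$, and which cuts out no unpunctured monogon or digon. A \emph{tagged arc} is an ordinary arc that cuts out no once-punctured monogon, together with a tag, \emph{plain} or \emph{notched}, at each end. Ends on $\partial S$ must be plain, and the two ends of a loop must have the same tag. A \emph{plain arc} is a tagged arc with two plain ends, and we identify it with its underlying arc.

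\subsection{Ideal triangulations}

An \emph{ideal triangulation} is a maximal set of pairwise non-crossing ordinary arcs. It cuts $S$ into triangles. The three sides of a triangle are distinct unless the triangle is \emph{self-folded}. In that case its sides are $r,r,\ell$, where $\ell$ is a loop cutting out a monogon with one puncture $q$, and the \emph{radius} $r$ joins $q$ to the base point $o$ of $\ell$. We keep the letters $r,\ell,o,q$ for this situation, and write $r'$ for the arc $r$ tagged plain at $o$ and notched at $q$.

We need one standard fact about tagged triangulations.

\begin{proposition}[{\cite[Section 9]{FoST}; see also \cite[Remark 3.11]{MSW}}]\label{ideal}
After all tags at suitable punctures are reversed, $T$ is obtained from an ideal triangulation $\To$ by replacing the loop $\ell$ of each self-folded triangle with $r'$ and tagging all other arcs plain.
\end{proposition}

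Reversing the tags of all tagged arcs at a puncture preserves $\Int$. So we assume from now on that $T$ itself is obtained from $\To$ in this way.

The \emph{edges} are the arcs of $\To$ and the boundary segments between consecutive marked points. Triangles are always considered before their sides are glued. Thus every triangle, self-folded or not, has three sides and three corners.

\subsection{Corner weights}

Let $v$ be an integer-valued function on the edges. For a corner $c$ with adjacent sides $s,s'$ and opposite side $s''$, and for $p\in M$, put
\[
 w_c(v)=v(s)+v(s')-v(s''),\qquad
 m_p(v)=\min\{w_c(v)\mid c\text{ is a corner at }p\}.
\]
We call $w_c(v)$ the \emph{weight} of $c$. We shall use three functions on the edges, all of which are zero on boundary segments.

First, for a tagged arc $\delta$ and $t\in\To$, let
\[
 v_\delta(t)=
 \begin{cases}
  \Int(r,\delta)+\Int(r',\delta)&\text{if $t$ is the loop $\ell$ of a self-folded triangle},\\
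  \Int(t,\delta)&\text{otherwise}.
 \end{cases}
\]
Clearly $v_\delta$ and $\Int(T,\delta)$ determine each other.

Second, for a plain arc $\gamma\notin\To$, let $a_\gamma(t)$ be the minimal number of crossings of $\gamma$ with $t$. For a plain arc $\gamma\in\To$, let $a_\gamma=-\one_\gamma$, where $\one_\gamma$ is the indicator function of the edge $\gamma$.

Third, let $n_p(\delta)$ be the number of notched ends of $\delta$ at $p$, and put $b_\delta(t)=n_p(\delta)+n_{p'}(\delta)$ for an edge $t$ with endpoints $p$ and $p'$. In the weight of a corner at $p$, the terms coming from the other two corners cancel, so that $w_c(b_\delta)=2n_p(\delta)$. Hence, for every $v$,
\begin{equation}\label{shift}
 m_p(v+b_\delta)=m_p(v)+2n_p(\delta).
\end{equation}

\begin{definition}
A tagged arc $\delta$ is \emph{exceptional} if $\overline{\delta}\in\To$ and both ends of $\delta$ are notched.
\end{definition}

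Everything follows from the next theorem, whose proof is given in Section \ref{pfkey}.

\begin{theorem}\label{key}
Let $\delta\notin T$ be a tagged arc and let $p\in M$.
\begin{enumerate}
 \item The map $\gamma\mapsto a_\gamma$ on plain arcs is injective, and $a_\gamma$ is never zero.
 \item If $\delta$ is exceptional, then $v_\delta=b_\delta$. Otherwise $v_\delta=a_{\overline{\delta}}+b_\delta$.
 \item The arc $\delta$ has a plain end at $p$ if and only if $m_p(v_\delta)<0$. It has a notched end at $p$ if and only if $p$ is a puncture and $m_p(v_\delta)>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{single}
Two different tagged arcs $\delta,\epsilon\notin T$ have the same intersection vector if and only if they are both exceptional and have the same endpoints.
\end{corollary}

\begin{proof}
Suppose that $v_\delta=v_\epsilon$. By Theorem \ref{key}(3), the two arcs have the same set of endpoints and the same tag at each of them. Either both are loops or neither is, so $b_\delta=b_\epsilon$ and $v_\delta-b_\delta=v_\epsilon-b_\epsilon$. By (1) and (2), either both arcs are exceptional or $\overline{\delta}=\overline{\epsilon}$, and the latter would give $\delta=\epsilon$. Conversely, exceptional arcs with the same endpoints satisfy $v_\delta=b_\delta=b_\epsilon=v_\epsilon$.
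\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By maximality, it is enough to show that every $\delta\in T'$ is compatible with every $\epsilon\in T''$. Choose $\delta^*\in T''$ and $\epsilon^*\in T'$ with
\[
 \Int(T,\delta^*)=\Int(T,\delta),\qquad \Int(T,\epsilon^*)=\Int(T,\epsilon).
\]
If $\delta\in T$, then $\Int(\delta,\epsilon)=\Int(\delta,\epsilon^*)=0$, because $\delta$ and $\epsilon^*$ lie in $T'$. The case $\epsilon\in T$ is symmetric. In the remaining case both vectors are non-zero, so none of the four arcs lies in $T$. If $\delta=\delta^*$ or $\epsilon=\epsilon^*$, then $\delta$ and $\epsilon$ lie in a common tagged triangulation. Otherwise both are exceptional by Corollary \ref{single}. They then do not cross and all their ends are notched, so they are compatible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{detect}]
No exceptional arc lies in $T$. Forgetting tags is a bijection from the exceptional arcs to those underlying arcs of $T$ whose endpoints are both punctures. The claim is therefore a restatement of Corollary \ref{single}.
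\end{proof}

\section{$f$-vectors in cluster algebras}\label{fvec}

Let $\cA(T)$ be the cluster algebra with principal coefficients \cite{FZ07} whose initial exchange matrix is the signed adjacency matrix of $T$ \cite{FoST}. This matrix does not change when the tags at a puncture are reversed. Setting the initial cluster variables equal to $1$ in a cluster variable $z$ gives its \emph{$F$-polynomial}, a polynomial in the coefficients $y_t$, $t\in T$. Its degrees in the $y_t$ are the entries of the \emph{$f$-vector} $f_z$. The \emph{$F$-matrix} of a cluster has the $f$-vectors of its variables as columns.

As in \cite{GY}, the passage from surfaces to cluster algebras rests on the following dictionary, which is used nowhere else in this paper. If $S$ is closed and has exactly one puncture, then $T$ is plain by our normalization, and only plain arcs are admitted in the statement.

\begin{theorem}[{\cite[Theorem 7.11]{FoST}, \cite[Theorem 6.1]{FoT}, \cite[Theorem 1.8]{Y1}}]\label{dictionary}
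There is a bijection $\delta\mapsto z_\delta$ from the tagged arcs to the cluster variables of $\cA(T)$, under which tagged triangulations correspond to clusters. It satisfies $f_{z_\delta}=\Int(T,\delta)$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{Funique}]
By Theorem \ref{dictionary}, the two clusters come from tagged triangulations $T'$ and $T''$, and their $F$-matrices are $\Int(T,T')$ and $\Int(T,T'')$. Theorem \ref{main} gives $T'=T''$.
\end{proof}

\section{Segments in a triangle}\label{segments}

Let $\gamma\notin\To$ be a plain arc. Draw it so that it crosses all edges minimally; for instance, use geodesics for a complete hyperbolic metric in which the triangles of $\To$ are ideal triangles. The edges cut $\gamma$ into \emph{segments}. Each segment joins either two different sides of a triangle, or a corner and the opposite side.

Consider a triangle with corners $c_1,c_2,c_3$ and opposite sides $s_1,s_2,s_3$. Let $x_i$ be the number of segments joining the two sides adjacent to $c_i$, and let $y_i$ be the number of segments joining $c_i$ to $s_i$. For $\{i,j,k\}=\{1,2,3\}$ we have $a_\gamma(s_i)=y_i+x_j+x_k$, and therefore
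\begin{equation}\label{weight}
 w_{c_i}(a_\gamma)=2x_i+y_j+y_k-y_i.
\end{equation}
Since segments do not cross,
\begin{equation}\label{disjoint}
 y_i>0\quad\Longrightarrow\quad x_i=y_j=y_k=0.
\end{equation}

\begin{lemma}\label{normal}
Let $\gamma\notin\To$ be a plain arc. The number of ends of $\gamma$ in a corner $c$ is $\max\{0,-w_c(a_\gamma)\}$. Moreover, $a_\gamma$ determines $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{weight} and \eqref{disjoint}, the weight of $c_i$ is $-y_i$ if $y_i>0$, and is non-negative if $y_i=0$. This proves the first claim. So $a_\gamma$ determines every $y_i$, and then every $x_i$ by \eqref{weight}. These numbers determine the disjoint segments in each triangle up to isotopy. Along an edge, the segments on the two sides must be joined in the order in which they meet it. Hence $\gamma$ is determined.
\end{proof}

The next lemma says that a plain arc cannot surround a puncture. Here $\gamma$ is allowed to lie in $\To$.

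\begin{lemma}\label{surround}
Let $\gamma$ be a plain arc with no end at $p\in M$. Then $m_p(a_\gamma)\ge0$, with equality if $p$ is a puncture.
\end{lemma}

\begin{proof}
Let $c=c_i$ be a corner at $p$. If $\gamma\notin\To$, then $y_i=0$, so the weight of $c$ is $2x_i+y_j+y_k$. If $\gamma\in\To$, the weight is $1$ when $s_i=\gamma$ and $0$ otherwise. Thus $m_p(a_\gamma)\ge0$.

Suppose that $p$ is a puncture and that every corner at $p$ has positive weight. Cut the triangles along $\gamma$, and let $R_c$ be the piece containing the corner $c=c_i$ at $p$. Then $R_c$ is a triangle whose side opposite to $c$ lies on $\gamma$. Indeed, that side is
\begin{itemize}
 \item the segment closest to $c$ among those counted by $x_i$, if $x_i>0$;
 \item the segment closest to $c$ among those counted by $y_j$, if $x_i=0$ and $y_j>0$ (no segment crosses $s_k$, by \eqref{disjoint}), and likewise with $j$ and $k$ exchanged;
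 \item the side $s_i$, if $\gamma\in\To$.
\end{itemize}
The other two sides of $R_c$ run from $p$ along an edge as far as the first point of $\gamma$. So the triangles $R_c$ fit together cyclically around $p$ and form a disc $D$, which is a connected component of the surface obtained by cutting $S$ along $\gamma$. The only marked point in the interior of $D$ is $p$, and the boundary of $D$ consists of one or both copies of $\gamma$.

If it consists of one copy, then $\gamma$ cuts out a once-punctured monogon, which a plain arc cannot do. If it consists of both, then $S$ is obtained by gluing the two sides of a once-punctured digon to each other. As $S$ is orientable, it is a sphere with three punctures, which we have excluded.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{pfkey}

\begin{proof}[Proof of (1)]
If $\gamma\in\To$, then $a_\gamma$ is negative at $\gamma$ and nowhere else. If $\gamma\notin\To$, then $a_\gamma$ is non-negative. By Lemma \ref{normal} it determines $\gamma$, and it is non-zero because some corner contains an end of $\gamma$.
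\end{proof}

\begin{proof}[Proof of (2)]
Put $\gamma=\overline{\delta}$. All the functions vanish on boundary segments. Let $t\in\To$ be an arc that is not the loop of a self-folded triangle, so that $t$ is a plain arc of $T$. In $\Int(t,\delta)=A+B+C$ we have $B=b_\delta(t)$. If $\delta$ is exceptional, then $A=C=0$. If it is not, then $A+C=a_\gamma(t)$. This is clear for $\gamma\ne t$. For $\gamma=t$, the arc $\delta\notin T$ has exactly one notched end, so $A=0$ and $C=-1$.

Now let $\ell$ be the loop of a self-folded triangle. Since $\gamma\neq\ell$, we have $a_\gamma(\ell)=0$ whenever $\gamma\in\To$. Hence both cases of (2) amount to
\begin{equation}\label{loop}
 \Int(r,\delta)+\Int(r',\delta)=a_\gamma(\ell)+2n_o(\delta).
\end{equation}
If $\gamma=r$, then $\delta$ is notched at $o$, because $\delta\neq r,r'$. It is conjugate to one of $r,r'$ and differs from the other at both ends, so both sides of \eqref{loop} equal $2$.

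Let $\gamma\ne r$, and let $e$ be the number of ends of $\gamma$ at $q$. Each of these ends differs in tag from exactly one of $r,r'$. So the left side of \eqref{loop} is $2a_\gamma(r)+e+2n_o(\delta)$. There is only one corner at $q$, and its weight is $2a_\gamma(r)-a_\gamma(\ell)$. This weight equals $-e$: use Lemma \ref{surround} if $e=0$, and Lemma \ref{normal} if $e>0$ (then $\gamma\notin\To$, as $r$ is the only edge at $q$). This proves \eqref{loop}.
\end{proof}

\begin{proof}[Proof of (3)]
At $p$, the arc $\delta$ has a plain end, a notched end or no end, and these possibilities exclude each other. It suffices to show that $m_p(v_\delta)$ is negative, positive or non-negative, respectively, and that in the last case it is zero if $p$ is a puncture.

If $\delta$ is exceptional, this is clear from $m_p(v_\delta)=m_p(b_\delta)=2n_p(\delta)$. Otherwise, with $\gamma=\overline{\delta}$, part (2) and \eqref{shift} give
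\[
 m_p(v_\delta)=m_p(a_\gamma)+2n_p(\delta).
\]
If $\delta$ has no end at $p$, we conclude by Lemma \ref{surround}. Suppose that it has $e\ge1$ ends at $p$. Then $n_p(\delta)$ is $0$ if they are plain and $e$ if they are notched, so we are done whenever
\begin{equation}\label{bounds}
 -e\le m_p(a_\gamma)<0.
\end{equation}
For $\gamma\notin\To$, Lemma \ref{normal} gives \eqref{bounds}. If $\gamma\in\To$ is not a radius, it occurs at most once as a side of any triangle. The corners adjacent to it have weight $-1$ and no corner has smaller weight, so \eqref{bounds} holds again.

Finally, let $\gamma$ be a radius $r$. As $\delta$ is neither exceptional nor in $T$, it is plain at $q$ and notched at $o$. For $a_r=-\one_r$, the corner at $q$ has weight $-2$ and all other corners have weight $0$. Hence $m_q(v_\delta)=-2$ and $m_o(v_\delta)=2$, as required.
\end{proof}

\section{Example}\label{example}

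We decode four of the intersection vectors considered in \cite[Section 7]{GY}. The surface is a disc with three boundary marked points and three punctures, and $T=\{t_1,\dots,t_9\}$. Here $t_6$ is a radius and $t_7$ is its copy notched at $q$, so $\To$ contains the loop $\ell$ in place of $t_7$:
\[
\begin{tikzpicture}[scale=1.1,lab/.style={fill=white,inner sep=1pt,font=\small}]
 \coordinate (u1) at (90:2.2);
 \coordinate (u2) at (210:2.2);
 \coordinate (u3) at (-30:2.2);
 \coordinate (o) at (-0.9,0.6);
 \coordinate (p) at (0.8,0.7);
 \coordinate (q) at (-0.2,-0.6);
 \draw (0,0) circle (2.2);
 \draw (u1)--node[lab]{$t_1$}(o);
 \draw (u1)--node[lab]{$t_2$}(p);
 \draw (o)--node[lab]{$t_3$}(p);
 \draw (o)--node[lab,pos=0.6]{$t_4$}(u2);
 \draw (o) .. controls (-1.6,-1.6) and (0.3,-2.0) .. node[lab,pos=0.7]{$t_5$} (u3);
 \draw (o)--node[lab,pos=0.65]{$t_6$}(q);
 \draw (o) .. controls (1.5,-1.0) and (-0.6,-2.1) .. node[lab]{$\ell$} (o);
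 \draw (o)--node[lab,pos=0.65]{$t_8$}(u3);
 \draw (p)--node[lab]{$t_9$}(u3);
 \foreach \x in {u1,u2,u3,o,p,q} {\fill (\x) circle (0.06);}
 \node[above] at (u1) {$u_1$};
 \node[below left] at (u2) {$u_2$};
 \node[below right] at (u3) {$u_3$};
 \node[above left] at (o) {$o$};
 \node[above right] at (p) {$p$};
 \node[right] at (q) {$q$};
\end{tikzpicture}
\]
For each vector we compute the minima, read off the tagged endpoints, and subtract $b_\delta$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 \Int(T,\delta)&(m_{u_1},m_{u_2},m_{u_3})&(m_o,m_p,m_q)&v_\delta-b_\delta\\\hline
 (1,2,2,1,1,0,0,1,2)&(0,0,0)&(0,3,0)&\one_{t_1}+\one_{t_4}+\one_{t_5}+\one_{t_8}\\
 (0,1,1,0,0,0,1,1,1)&(0,0,0)&(0,1,-1)&\one_{t_8}+\one_{\ell}\\
 (0,1,1,0,0,0,0,0,0)&(0,0,-1)&(0,1,0)&-\one_{t_9}\\
 (1,1,2,1,1,1,1,1,1)&(0,0,0)&(2,2,0)&0
\end{array}
\]
The first arc is the notched loop at $p$ that crosses $t_1,t_4,t_5,t_8$. The second is notched at $p$, crosses $t_8$ and $\ell$, and ends plain at $q$. The third is $t_9$ notched at $p$. The fourth is exceptional with endpoints $o$ and $p$, so it is $t_3$ notched at both ends.

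\begin{thebibliography}{FuGy}
\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Dual Teichm\"uller and lamination spaces}, Handbook of Teichm\"uller theory, Vol.~I, Eur. Math. Soc. (2007) 647--684.
\bibitem[FoST]{FoST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008) 83--146.
\bibitem[FoT]{FoT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018), no.~1223.
\bibitem[FZ02]{FZ02} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002) 497--529.
\bibitem[FZ07]{FZ07} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007) 112--164.
\bibitem[FuGe]{FuGe} C. Fu and S. Geng, \emph{Denominator conjecture for some surface cluster algebras}, arXiv:2407.11826.
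\bibitem[FuGy]{FuGy} S. Fujiwara and Y. Gyoda, \emph{Duality between front and rear mutations in cluster algebras}, arXiv:1808.02156.
\bibitem[GS]{GS} A. Goncharov and L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. 202 (2015) 487--633.
\bibitem[GY]{GY} Y. Gyoda and T. Yurikusa, \emph{$F$-matrices of cluster algebras from triangulated surfaces}, arXiv:1902.09317.
\bibitem[IK]{IK} T. Ishibashi and S. Kano, \emph{A characterization of pseudo-Anosov mapping classes via tropical cluster transformations}, arXiv:2010.05214.
\bibitem[Mo]{Mo} L. Mosher, \emph{Tiling the projective foliation space of a punctured surface}, Trans. Amer. Math. Soc. 306 (1988) 1--70.
\bibitem[MSW]{MSW} G. Musiker, R. Schiffler and L. Williams, \emph{Positivity for cluster algebras from surfaces}, Adv. Math. 227 (2011) 2241--2308.
\bibitem[QZ]{QZ} Y. Qiu and Y. Zhou, \emph{Cluster categories for marked surfaces: punctured case}, Compos. Math. 153 (2017) 1779--1819.
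\bibitem[Y1]{Y1} T. Yurikusa, \emph{Combinatorial cluster expansion formulas from triangulated surfaces}, arXiv:1808.01567.
\bibitem[Y2]{Y2} T. Yurikusa, \emph{Dimension vectors of $\tau$-rigid modules and $f$-vectors of cluster monomials from triangulated surfaces}, arXiv:2410.00133.
\end{thebibliography}

\end{document}
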